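\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\n}{\{1,\ldots,n\}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfF}{\mathsf{F}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\sfV}{\mathsf{V}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\Id}{\mathsf{I}}
\newcommand{\GL}{\mathsf{GL}}
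\newcommand{\BM}{\mathrm{BM}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\Tr}{\mathrm{trace}}

\title{A short proof of the $n^{2/3}$ bound on the Banach--Mazur radius of $\ell_\infty^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Friedland, Naor and Youssef that the Banach--Mazur radius of $\ell_\infty^n$ is at most $2n^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset \R^n$ be a convex body with $K=-K$. By John's theorem~\cite{Joh48}, some ellipsoid approximates $K$ to within a factor of $\sqrt n$. Gr\"unbaum~\cite{Gru60} asked what factor is needed when ellipsoids are replaced by parallelepipeds. In other words, he asked for the least number $R=\sR_\BM(\ell_\infty^n)$ such that for each $K$ as above one can find $\sfT\in\GL_n(\R)$ with $\sfT[-1,1]^n\subset K\subset R\,\sfT[-1,1]^n$.

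Szarek~\cite{Sza90} showed that parallelepipeds do worse than ellipsoids: $\sR_\BM(\ell_\infty^n)\ge c\sqrt n\log n$, where $c$ denotes a positive universal constant. Tikhomirov~\cite{Tik19} raised the exponent to $5/9$. After further improvements by Friedland and by Hmadi (see the account in~\cite{FNY26}), Friedland~\cite{Fri26} recently obtained $\sR_\BM(\ell_\infty^n)\ge cn^{2/3}/(\log n)^{5/6}$ for $n\ge 2$.

In the other direction, the bound $\sR_\BM(\ell_\infty^n)\le n$ that comes from Auerbach's lemma was lowered to $o(n)$ by Bourgain and Szarek~\cite{BS88}, to $O(n^{7/8})$ by Szarek and Talagrand~\cite{ST89}, and to $O(n^{5/6})$ by Giannopoulos~\cite{Gia95}, whose result was reproved by Youssef~\cite{You14}. Friedland, Naor and Youssef~\cite{FNY26} then reached the exponent $2/3$, which is optimal by~\cite{Fri26}. Our purpose is to give a simpler proof of their theorem:

\begin{theorem}[Friedland--Naor--Youssef]\label{thm:main}
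If $n\in \N$, then $\sR_\BM(\ell_\infty^n)\le 2n^{\frac23}$.
\end{theorem}

We will work with normed spaces rather than with bodies. The unit ball of a normed space $\X$ is denoted $B_\X$. For $n$-dimensional real normed spaces $\X,\Y$, the Banach--Mazur distance $d_\BM(\Y,\X)$ is the least value of $\|\sfT\|_{\Y\to\X}\|\sfT^{-1}\|_{\X\to\Y}$ over linear bijections $\sfT:\Y\to\X$; see the survey~\cite{LS26}. In this language, $\sR_\BM(\ell_\infty^n)=\sup_\X d_\BM(\ell_\infty^n,\X)$. Passing to adjoints gives $d_\BM(\ell_\infty^n,\X)=d_\BM(\ell_1^n,\X^*)$, so our task is to show that $d_\BM(\ell_1^n,\X)\le 2n^{2/3}$ whenever $\dim \X=n$.

\subsection*{On the proof of Theorem~\ref{thm:main}}
Auerbach's lemma is proved by choosing $n$ points of $B_\X$ with the largest determinant. We choose $2n$ points instead, and give half of them a small weight $t>0$. That is, we
\begin{equation}\label{eq:max}
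\text{maximize}\quad \det\big(\sfV\sfV^*+t\sfW\sfW^*\big)=\det\Big(\sum_{i=1}^n v_iv_i^*+t\sum_{i=1}^n w_iw_i^*\Big)\quad\text{over}\quad v_1,\ldots,v_n,w_1,\ldots,w_n\in B_\X.
\end{equation}
Here and below, $\sfV$ and $\sfW$ are the $n\times n$ matrices with columns $v_1,\ldots,v_n$ and $w_1,\ldots,w_n$, and $^*$ is transposition. The next lemma describes a maximizer in suitable coordinates.

\begin{lemma}\label{lem:position}
Let $t>0$. Every $n$-dimensional real normed space has an isometric copy $\X=(\R^n,\|\cdot\|_\X)$ for which there are $v_1,\ldots,v_n,w_1,\ldots,w_n\in B_\X$ such that $\sfV$ is symmetric and positive semidefinite,
\begin{equation}\label{eq:identity}
\sfV^2+t\sfW\sfW^*=\Id_n,
\end{equation}
and the Euclidean radius $r\eqdef\max_{x\in B_\X}\|x\|_2$ satisfies
\begin{equation}\label{eq:two bounds}
tr^4\le 1\qquad\text{and}\qquad \forall i\in\n,\quad 1-\|v_i\|_2^2\le\frac{1}{1+r^2}.
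\end{equation}
\end{lemma}

Lemma~\ref{lem:position} is proved in Section~\ref{sec:lemma} by exchanging each of the $2n$ points for a longest vector of $B_\X$. Once it is available, the isomorphism from $\ell_1^n$ to $\X$ can be written down:
\begin{equation}\label{eq:def T}
\sfT\eqdef\sfV+t\sfW\sfW^*\stackrel{\eqref{eq:identity}}{=}\Id_n+\sfV-\sfV^2.
\end{equation}
As we check in Section~\ref{sec:deduction}, the first expression in~\eqref{eq:def T} bounds $\sfT$ and the second bounds $\sfT^{-1}$.

The strategy comes from~\cite{FNY26}. There one maximizes $\det(\sum_{i=1}^n s_ix_ix_i^*+t\sfC)$ over points $x_i\in B_\X$, weights $s_i\ge 0$ with $\sum_{i=1}^ns_i\le 1$, and matrices $\sfC\in\conv\{xx^*:x\in B_\X\}$. The maximizer is analyzed through two first variations, a trace computation, an exchange, and the Sherman--Morrison formula. A separate completion lemma~\cite[Lemma~2]{FNY26} then turns it into a basis. That lemma uses a matrix square root and an operator inequality to bound the quadratic mean of the norms of the basis vectors, which are finally rescaled. The treatment of the upper bound in~\cite[Appendix~B]{Fri26} relies on the same lemma. We owe to~\cite{FNY26} the regularized determinant, the use of an exchange together with a trace, and the idea of correcting $n$ points by means of the regularizing term. For points of equal weight, the exchange argument of Section~\ref{sec:lemma} is also the standard analysis of Fedorov's method~\cite{Fed72} in optimal design; see~\cite{MSTX19,BMV23}.

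The simplification has two sources. First, in~\eqref{eq:max} the weights are fixed and both sums have the same form, so a single $2\times 2$ determinant supplies all the consequences of maximality that we need. Second, we rotate so that $\sfV$ is symmetric. By~\eqref{eq:identity}, the quantity $1-\|v_i\|_2^2$, which the exchange has already bounded, is then the $i$th diagonal entry of $t\sfW\sfW^*$. It therefore bounds the correction that~\eqref{eq:def T} makes to $v_i$, and no completion lemma is required.

\section{Proof of Lemma~\ref{lem:position}}\label{sec:lemma}

Start with any copy $\X=(\R^n,\|\cdot\|_\X)$ of the given space. By compactness, \eqref{eq:max} has a maximizer $(\sfV,\sfW)$. The maximum is positive because $B_\X$ contains a basis, so $\sfA=\sfV\sfV^*+t\sfW\sfW^*$ is positive definite. Take a polar decomposition $\sfA^{-1/2}\sfV=\sfU\sfP$, with $\sfU$ orthogonal and $\sfP$ symmetric positive semidefinite. Then $\sfG=\sfU^*\sfA^{-1/2}$ satisfies $\sfG\sfV=\sfP$ and $\sfG\sfA\sfG^*=\Id_n$. Replace $B_\X,\sfV,\sfW$ by $\sfG B_\X,\sfG\sfV,\sfG\sfW$. This multiplies every determinant in~\eqref{eq:max} by $(\det\sfG)^2$, so $(\sfV,\sfW)$ is still a maximizer. Now $\sfV$ is symmetric positive semidefinite, \eqref{eq:identity} holds, and the maximum equals $1$.

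For $a,b\in\R^n$, apply the identity $\det(\Id_n+\sfE\sfF^*)=\det(\Id_2+\sfF^*\sfE)$ to the $n\times 2$ matrices $\sfE=(a,b)$ and $\sfF=(-a,b)$ to get
\begin{equation}\label{eq:rank two}
\det\big(\Id_n-aa^*+bb^*\big)=\det\begin{pmatrix}1-\|a\|_2^2&-\langle a,b\rangle\\ \langle a,b\rangle&1+\|b\|_2^2\end{pmatrix}\ge\big(1-\|a\|_2^2\big)\big(1+\|b\|_2^2\big).
\end{equation}
Choose $z\in B_\X$ with $\|z\|_2=r$. Exchanging $v_i$ or $w_i$ for $z$ cannot increase the determinant in~\eqref{eq:max}. Hence the left side of~\eqref{eq:rank two} is at most $1$ when $(a,b)=(v_i,z)$ and when $(a,b)=(\sqrt t\,w_i,\sqrt t\,z)$, which gives
\begin{equation}\label{eq:exchange}
\forall i\in\n,\qquad 1-\|v_i\|_2^2\le\frac1{1+r^2}\qquad\text{and}\qquad 1-t\|w_i\|_2^2\le\frac1{1+tr^2}.
\end{equation}
The left sides of these $2n$ inequalities add up to $2n-\Tr(\sfV\sfV^*+t\sfW\sfW^*)=n$. Therefore
$$
1\le\frac1{1+r^2}+\frac1{1+tr^2},
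$$
and clearing denominators turns this into $tr^4\le 1$. \qed

\section{Deduction of Theorem~\ref{thm:main} from Lemma~\ref{lem:position}}\label{sec:deduction}

Let $\X,\sfV,\sfW,r$ be as in Lemma~\ref{lem:position}, and define $\sfT$ by~\eqref{eq:def T}. Since $\sfV$ is positive semidefinite, \eqref{eq:identity} shows that each of its eigenvalues $\lambda$ lies in $[0,1]$. So the symmetric matrix $\sfT$ has eigenvalues $1+\lambda-\lambda^2\ge 1$. It is therefore invertible, and
\begin{equation}\label{eq:inverse}
\forall x\in B_\X,\qquad \frac{1}{\sqrt n}\|\sfT^{-1}x\|_1\le\|\sfT^{-1}x\|_2\le\|x\|_2\le r.
\end{equation}

Next, fix $i\in\n$ and let $e_i$ be the $i$th coordinate vector. As $\sfV$ is symmetric, $\langle\sfV^2e_i,e_i\rangle=\|v_i\|_2^2$. Comparing the $i$th diagonal entries in~\eqref{eq:identity}, we find that
$$
t\sum_{j=1}^n\langle w_j,e_i\rangle^2=1-\|v_i\|_2^2\stackrel{\eqref{eq:two bounds}}{\le}\frac1{r^2}.
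$$
Since $v_i,w_1,\ldots,w_n\in B_\X$, the triangle inequality and Cauchy--Schwarz now give
\begin{equation}\label{eq:columns}
\|\sfT e_i\|_\X=\Big\|v_i+t\sum_{j=1}^n\langle w_j,e_i\rangle w_j\Big\|_\X\le 1+t\sum_{j=1}^n|\langle w_j,e_i\rangle|\le 1+\frac{\sqrt{tn}}{r}.
\end{equation}
Because $\|\sfT\|_{\ell_1^n\to\X}=\max_i\|\sfT e_i\|_\X$, it follows from~\eqref{eq:inverse} and~\eqref{eq:columns} that
$$
d_\BM(\ell_1^n,\X)\le\Big(1+\frac{\sqrt{tn}}{r}\Big)r\sqrt n=r\sqrt n+n\sqrt t\stackrel{\eqref{eq:two bounds}}{\le}t^{-\frac14}\sqrt n+n\sqrt t.
$$
For $t=n^{-2/3}$ the right side equals $2n^{2/3}$. \qed

\begin{remark}
The argument of~\cite{FNY26} establishes somewhat more than Theorem~\ref{thm:main}. It produces $\sfT\in\GL_n(\R)$ for which the product of $\|\sfT^{-1}\|_{\X\to\ell_2^n}$ and the quadratic mean of $\|\sfT e_1\|_\X,\ldots,\|\sfT e_n\|_\X$ is at most $2n^{1/6}$. The proof above recovers this with the maximum in place of the mean. Indeed, for $t=n^{-2/3}$, the estimates~\eqref{eq:inverse} and~\eqref{eq:columns} give
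$$
\|\sfT\|_{\ell_1^n\to\X}\|\sfT^{-1}\|_{\X\to\ell_2^n}\le r+\sqrt{tn}\le 2n^{\frac16}.
$$
\end{remark}

\end{document}
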